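# Exact stability boundary and nonlinear stability of discrete breathers in a chain of self-excited oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the exponentially localized discrete breather (DB) found by Shiroky and Gendelman in an infinite chain of Franklin bell oscillators. Its stability has so far been examined numerically, in truncated chains. We reduce the Floquet problem of the infinite chain to one scalar equation and count its unstable roots for all parameter values. The stability boundary is obtained in explicit form. The DB is stable for every restitution coefficient if and only if its frequency is at least $\omega_c\approx2.9$. We prove nonlinear asymptotic stability on one side of the boundary and nonlinear instability on the other. In contrast, the DB is unstable in every sufficiently long finite chain with free ends, because it amplifies long waves on reflection.

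## 1. Introduction

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices [1]. Chains with impact constraints are among the few models in which they can be written in closed form. This has been done for conservative chains [2], forced and damped chains [3, 4], and finite chains [5].

Shiroky and Gendelman [6] replaced the external forcing by self-excitation. In their model a charged particle travels between two electrodes, as in the Franklin bell or the electron shuttle [7]. They derived an exponentially localized DB with frequency in the attenuation zone (AZ) of the chain, and a radiating DB with frequency in the propagation zone (PZ). For the former, they located a Neimark–Sacker boundary by computing eigenvalues of a truncated monodromy matrix. The stability charts in [3–5] are also obtained numerically.

Such computations do not settle the problem for the infinite chain. Its phonon multipliers lie on the unit circle, so the absence of multipliers outside the circle does not by itself imply nonlinear stability. Truncation can also create instabilities [8]. Asymptotic stability has been proved for Hamiltonian breathers at weak coupling [9] and for Schrödinger equations with a point nonlinearity [10], but those results do not cover impacts or dissipation. We know of no earlier proof of asymptotic stability for a vibro-impact breather in an infinite chain.

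This paper treats the AZ breather of [6] for all parameter values. Section 2 completes the proof of its existence. Section 3 gives the exact stability boundary (Theorem 2) and shows that it governs the nonlinear dynamics (Theorem 3). Section 4 deals with finite chains. We use periodic Green functions, a classical tool of vibro-impact theory [11], and the strategy of dispersive decay and majorants familiar from [9, 10].

## 2. Description of the model and analytical solution

### a. Model description

Unit masses are joined by unit springs and move between constraints at $\pm1$. We consider motions in which only the particle $n=0$ reaches the constraints. Between impacts,

$$\ddot u_n+2u_n-u_{n-1}-u_{n+1}=\pm f\,\delta_{n0},\qquad f>0. \tag{1}$$

The force points away from the constraint that was hit last. At an impact $\dot u_0^+=-k\dot u_0^-$, with $0<k<1$.

Let $t_j$ be the impact times and $2(-1)^jp_j$ the transferred momenta. The impact conditions are

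$$(-1)^ju_0(t_j)=-1,\qquad (-1)^j\dot u_0(t_j^\pm)=(\pm1-q)p_j,\qquad q=\frac{1-k}{1+k}. \tag{2}$$

The phonon frequencies are $\sigma=2\sin(\kappa/2)$. We denote the average over $0<\kappa<\pi$ by $\langle\cdot\rangle$.

### b. Localized breather in the attenuation zone

Let $\omega>2$, $\tau=\pi/\omega$ and $U(t+\tau)=-U(t)$. Solving (1) mode by mode gives, for $0\le t\le\tau$ and $t'=t-\tau/2$,

$$U_n(t)=\left\langle\frac{\cos n\kappa}{\cos(\sigma\tau/2)}\left[p\,\frac{\sin\sigma t'}{\sigma}-f\,\frac{\cos\sigma t'-\cos(\sigma\tau/2)}{\sigma^2}\right]\right\rangle. \tag{3}$$

Conditions (2) become

$$pW=1,\qquad fW=qp,\qquad W(\tau)=\left\langle\frac{\tan(\sigma\tau/2)}{\sigma}\right\rangle. \tag{4}$$

This is the solution of [6] in another representation. There its consistency with the constraints was checked for $n\ne0$ in the limit $\omega\to2$. Formula (3) gives the general statement.

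**Theorem 1.** *For each $(k,f)$, equations (4) determine exactly one $\omega>2$. The solution (3) is exponentially localized. It satisfies $\dot U_0\ge(1-q)p$ on $(0,\tau)$, and $|U_n|<1$ for $n\neq0$.*

*Proof.* Equations (4) give $f=q/W^2$, and $W$ increases from $0$ to $\infty$ on $0<\tau<\pi/2$. The integrand in (3) is periodic and analytic in $\kappa$, which gives localization. Differentiation yields $\dot U_0\ge p-fW=(1-q)p$, so $|U_0|\le1$. The modulus of the bracket in (3) is at most minus its value at $-|t'|$. Hence $|U_n(t)|<-U_0(\tau/2-|t'|)\le1$ for $n\ne0$. ∎

We may therefore use $(q,\omega)$ as parameters. For $x>2$ put

$$\phi(x)=(x^2-4)^{-1/2},\qquad \psi(x)=\frac{\phi(x)}x=\Big\langle\frac1{x^2-\sigma^2}\Big\rangle,\qquad \chi(x)=x^2\psi(x)-1,$$

and define

$$a=2\sum_{l\ge0}\psi((2l+1)\omega),\qquad M=1+2\sum_{l\ge0}\chi((2l+1)\omega),\qquad b=\frac{q\tau}2 .$$

The partial fraction expansion of the tangent gives $W=2a/\tau$ and $\langle\sigma\tan(\sigma\tau/2)\rangle=2(M-1)/\tau$.

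## 3. Stability analysis

### a. Characteristic function

Perturb the impact times by $\theta_j$ and the momenta by $\delta p_j$. The variation $v$ of the solution obeys

$$\ddot v_n+2v_n-v_{n-1}-v_{n+1}=2\delta_{n0}\sum_j(-1)^j\left[\alpha_j\delta(t-j\tau)+\beta_j\delta'(t-j\tau)\right],$$

where $\alpha_j=\delta p_j-f\theta_j$ and $\beta_j=-p\theta_j$.

Let a bar denote the mean of the two one-sided values at $t=0$, and write $\alpha=\alpha_0$, $\beta=\beta_0$. By (3), $\overline{\ddot U_0}=2p(M-1)/\tau$. Linearizing (2) gives

$$\tfrac\tau2\,\overline{v_0}+b\beta=0,\qquad \tfrac\tau2\,\overline{\dot v_0}+b\alpha-(M-1+b^2/a)\beta=0. \tag{5}$$

Consider a localized Floquet solution, $v(t+\tau)=e^{s\tau}v(t)$, with $\operatorname{Re}s>0$. Expand $v_0=\sum_lV_le^{s_lt}$, where $s_l=s+2il\omega$. Eliminating the sites $n\neq0$ gives

$$Z(s_l)V_l=\tfrac2\tau(\alpha+s_l\beta),\qquad Z(s)=s\sqrt{s^2+4}=\big\langle(s^2+\sigma^2)^{-1}\big\rangle^{-1}. \tag{6}$$

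By Dirichlet's theorem, $\overline{v_0}=\sum V_l$ and $\overline{\dot v_0}=\sum(s_lV_l-2\beta/\tau)$, with symmetric summation. Define

$$\Sigma_0=\sum_l\frac1{Z(s_l)},\qquad\Sigma_1=\sum_l\frac{s_l}{Z(s_l)},\qquad\Sigma_2=\sum_l\Big(\frac{s_l^2}{Z(s_l)}-1\Big).$$

Then (5) is a $2\times2$ system for $(\alpha,\beta)$. It has a nontrivial solution exactly when

$$\Delta(s):=(\Sigma_1+b)^2+\Sigma_0\,(M-1+b^2/a-\Sigma_2)=0. \tag{7}$$

Zeros are counted modulo $2i\omega$. The multiplier over a full period is $e^{2s\tau}$.

Summing under the average, with $\Lambda=\frac{\tau/2}{\cosh s\tau-\cos\sigma\tau}$, we also have

$$\Sigma_0=\Big\langle\Lambda\frac{\sin\sigma\tau}\sigma\Big\rangle,\qquad\Sigma_1=\langle\Lambda\rangle\sinh s\tau,\qquad\Sigma_2=-\langle\Lambda\,\sigma\sin\sigma\tau\rangle. \tag{8}$$

At $s=i\omega$ these equal $-a$, $0$ and $M-1$, so $\Delta(i\omega)=0$. This zero corresponds to a time shift of the DB.

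### b. Stability boundary

We look for other zeros $s=i\nu$. By conjugation it suffices to take $0\le\nu\le\omega$.

For $2<\nu\le\omega$, formulas (8) give $\operatorname{Im}\Delta=2b\operatorname{Im}\Sigma_1$, which is $\sin\nu\tau$ times a strictly negative function. So the only zero there is $\nu=\omega$, and it is simple.

For $0\le\nu\le2$ put $X=2\omega$, $w=\sqrt{4-\nu^2}$, and

$$\begin{aligned}c&=\sum_{m\ge1}[\phi(mX-\nu)-\phi(mX+\nu)],&\Gamma&=\sum_{m\ge1}[\psi(mX-\nu)+\psi(mX+\nu)],\\ h&=\sum_{m\ge1}[\chi(mX-\nu)+\chi(mX+\nu)],& g&=\nu\Gamma,\qquad S=c+g,\end{aligned}$$

$$E=h+\nu g+2\nu c=\sum_{m\ge1}\big\{(mX)^2[\psi(mX-\nu)+\psi(mX+\nu)]-2\big\}.$$

Since $\chi$ decreases and $\chi(2\omega)\le\chi(\omega)/4$,

$$M-E(0)\ge1+2\chi(\omega)-2\chi(2\omega)\ge\omega^2\psi(\omega). \tag{9}$$

Separating the harmonic $l=0$ gives $\Sigma_0=1/Z-\Gamma$, $\Sigma_1=s/Z+ic$ and $\Sigma_2=s^2/Z-1+h$, with $Z=i\nu w$. The terms in $Z^{-2}$ cancel in (7). With $H=M+b^2/a-h$,

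$$\Delta=\Delta_0+\frac{\Delta_1}Z,\qquad\Delta_0=(b+ic)^2-\Gamma H,\qquad\Delta_1=M+\frac{b^2}a-E+2i\nu b. \tag{10}$$

Both $\Delta_0$ and $\Delta_1$ are analytic in $s$ near $[-2i,2i]$. At the band edges $\nu=0,\pm2$ we have $\Delta_1\ne0$, by (9) and $b>0$. Inside the band,

$$\begin{aligned}\mathcal R&:=\operatorname{Re}\Delta-gw\operatorname{Im}\Delta=b^2+2b\,(1/w-cgw)-S^2,\\ \mathcal I&:=\nu w\operatorname{Im}\Delta=E-M+2\nu cwb-b^2/a.\end{aligned}$$

The equation $\mathcal R=0$ has exactly one positive root, $b=wP$, where

$$P=cg+\frac{\sqrt{(1+c^2w^2)(1+g^2w^2)}-1}{w^2}. \tag{11}$$

Substituting it in $\mathcal I=0$ leaves an equation that does not contain $k$:

$$\Phi(\nu):=E-M+w^2P\,(2\nu c-P/a)=0. \tag{12}$$

The following fact is proved in Appendix A.

**Lemma 1.** *For every $\omega>2$, $\Phi'>0$ at each zero of $\Phi$ in $(0,2)$.*

By (9), $\Phi(0)<0$. At the other end, $\Phi(2)=E(2)-M$. Put $\gamma_j=2^{-j}\binom{2j}j$. Expanding $x^2\psi(x\mp2)=(1\mp2/x)^{-1}(1\mp4/x)^{-1/2}$ gives

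$$\Phi(2)=-1+2\sum_{n\ge1}\frac{\zeta(2n)\,d_n}{\omega^{2n}},\qquad d_n=\sum_{j=0}^{2n}\gamma_j-(2^n-2^{-n})\gamma_n=2,\ \tfrac{19}4,\ 13,\dots \tag{13}$$

Since $\gamma_j/\gamma_{j-1}=2-1/j$, we have $\sum_{j\le2n}\gamma_j\ge(2-4^{-n})\gamma_{2n}$ and $\gamma_{2n}\ge2^{n-1}\gamma_n$. Thus all $d_n$ are positive. So $\Phi(2)$ decreases with $\omega$, is positive near $\omega=2$, and vanishes at a single value $\omega_c$. Summing (13) gives $\omega_c\approx2.9$.

By Lemma 1, equation (12) has exactly one root $\nu_*\in(0,2)$ if $\omega<\omega_c$, and none if $\omega>\omega_c$. There is none at $\omega_c$ either, since a simple root would persist for larger $\omega$. Define

$$q_*(\omega)=\frac{2\omega}\pi\,wP\big|_{\nu=\nu_*}\quad(2<\omega<\omega_c),\qquad q_*(\omega)=0\quad(\omega\ge\omega_c). \tag{14}$$

**Theorem 2.** *If $q>q_*(\omega)$, the only zero of $\Delta$ with $\operatorname{Re}s\ge0$ is the simple zero $i\omega$. If $q<q_*(\omega)$, there are exactly two zeros with $\operatorname{Re}s>0$, counted with multiplicity. At $q=q_*$ they cross the imaginary axis transversally at $\pm i\nu_*$.*

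*Proof.* Fix $\omega$ and let $b$ range over $(0,\infty)$. Put $z=-e^{-s\tau}$ and

$$D(z)=\frac{(1+z)\sqrt{1+2z\cos2\tau+z^2}}{1-z}\,\Delta .$$

By (8) and (10), $D$ is analytic in the unit disc and near $z=1$, and continuous on the closed disc. It is a quadratic polynomial in $b$, and $D(0)\ne0$. We have shown that it vanishes on the circle only when $b=b_*:=q_*\tau/2$. Hence the number of zeros in the disc is constant on each side of $b_*$.

As $b\to\infty$, $\Delta/b^2\to1+\Sigma_0/a$, and the corresponding convergence of $D/b^2$ is uniform. By (8), $\Sigma_0$ is the Cauchy transform, in the variable $\cosh s\tau$, of a positive density on $[\cos2\tau,1]$. It is non-real off the real axis and inside this interval, positive to its right, and strictly monotone to its left. So $\Sigma_0=-a$ only at $z=1$.

Near that point, with $s=i\omega+\delta$, we have $\Sigma_0=-a+c_2\delta^2+\dots$ and $\Sigma_1=c_1\delta+\dots$, where $c_1,c_2>0$. Thus the limit of $D/b^2$ has just one zero in the closed disc, a simple zero at $z=1$. For large $b$ this zero moves to $\delta\sim-2ac_1/(c_2b)<0$, outside the disc. The count is therefore zero for all $b>b_*$.

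At $(\nu_*,b_*)$ the Jacobian of $(\mathcal R,\mathcal I)$ with respect to $(\nu,b)$ is $-\Phi'\,\partial_b\mathcal R\ne0$. So $\partial_\nu\Delta$ and $\partial_b\Delta$ are linearly independent over $\mathbb R$. The zero is simple, and $ds/db=-i\,\partial_b\Delta/\partial_\nu\Delta$ has nonzero real part. The count changes by two across $b_*$, and so equals two for $b<b_*$. ∎

In the original parameters, the boundary is the part with $0<q_*<1$ of the curve

$$k=\frac{1-q_*(\omega)}{1+q_*(\omega)},\qquad f=\frac{q_*(\omega)}{W(\pi/\omega)^2}. \tag{15}$$

In particular, the DB is stable whenever $f\ge q/W(\pi/\omega_c)^2$.

For every $k$ it is unstable at small $f$. Indeed, $M\to\infty$ as $\omega\to2$, so (12) forces $\nu_*\to2$. Then $c\sim g\sim\phi(X-\nu_*)\to\infty$, and (A7) below gives $wP\ge2wcg\to\infty$. Hence $q_*\to\infty$.

### c. Nonlinear stability

Write $\mathbf u=(u_n,\dot u_n)_{n\in\mathbb Z}$. Define the spaces $Y_\pm$ by the norms

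$$\|\xi\|_+=\sum_n(1+|n|)^5|\xi_n|,\qquad\|\xi\|_-=\sup_n(1+|n|)^{-5}|\xi_n|.$$

Start the motion just after an impact at $t_0=0$. The deviation from the DB after the $j$-th impact is $\xi^j=(-1)^j\mathbf u(t_j^+)-\mathbf U(0^+)$.

**Theorem 3.** *(i) Let $q>q_*(\omega)$ and let $\varepsilon=\|\xi^0\|_+$ be sufficiently small. Then the solution exists for all $t>0$, only the central particle impacts, and*

$$\|\xi^j\|_\infty\le C\varepsilon,\qquad\|\xi^j\|_-\le C\varepsilon(1+j)^{-3/2}.$$

*Moreover, $t_j-j\tau$ has a limit $t_\infty$, and*

$$|u_n(t)-U_n(t-t_\infty)|\le C\varepsilon(1+|n|)^5(1+t)^{-1/2}.$$

*(ii) Let $q<q_*(\omega)$. There is $\delta>0$ such that, for some data with arbitrarily small $\|\xi^0\|_+$, one has $\|\xi^j\|_-\ge\delta$ for some $j$.*

*Proof.* **Step 1: dispersion.** Let $\mathcal A$ generate the free chain. Let $\mathcal B$ generate the two half-chains $n\gtrless0$ with site $0$ held fixed, and act as $-1$ on the two central coordinates. Then $\mathcal A-\mathcal B$ has finitely many nonzero entries. We claim that

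$$\|e^{t\mathcal B}\xi\|_-\le C(1+t)^{-3/2}\|\xi\|_+,\qquad\|e^{t\mathcal B}\xi\|_\infty\le C\|\xi\|_+\qquad(t\ge0). \tag{16}$$

For $n,m\ge1$, the entries of $e^{t\mathcal B}$ are $2\langle\sin n\kappa\sin m\kappa\,F\rangle$, where $F$ is $\cos\sigma t$, $\sigma^{-1}\sin\sigma t$ or $-\sigma\sin\sigma t$. They are bounded by $Cm$, which gives the second estimate.

In the variable $\sigma$, each entry has the form $\int_{-2}^2\sqrt{4-\sigma^2}\,Q(\sigma)e^{i\sigma t}d\sigma$. Here $Q$ is a polynomial of degree at most $2(n+m)$, bounded by $Cnm$. Markov's inequality gives $\|Q\|_{C^2}\le Cn^5m^5$. Subtract from $Q$ its linear interpolant at $\pm2$. The interpolant contributes multiples of $J_1(2t)/t$ and $J_2(2t)/t$, and the remainder can be integrated by parts twice. This proves the first estimate.

**Step 2: the return map.** Continue $\mathbf U$ smoothly from $(0,\tau)$ past $\tau$. The flight time $T(\xi)$ is determined by requiring the central displacement in $\mathbf U(T)+e^{T\mathcal A}\xi$ to equal $1$. By Theorem 1, $T$ is smooth near $0\in Y_-$.

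Let $\mathcal J$ multiply the central velocity by $-k$. Then

$$\xi^{j+1}=-e^{T(\xi^j)\mathcal B}\xi^j+\mathcal N(\xi^j), \tag{17}$$

$$\mathcal N(\xi)=-\mathcal J[\mathbf U(T)-\mathbf U(\tau^-)]-(\mathcal Je^{T\mathcal A}-e^{T\mathcal B})\xi .$$

By Duhamel's formula, the entries of $\mathcal Je^{T\mathcal A}-e^{T\mathcal B}$ decay exponentially in both indices. Hence $\mathcal N:Y_-\to Y_+$ is smooth and $\mathcal L=\mathcal N'(0)$ is compact. The linearized map is $\mathcal M=-e^{\tau\mathcal B}+\mathcal L$.

Put $K_j=(-e^{\tau\mathcal B})^{j-1}\mathcal L$. By (16), $\|K_j\|=O(j^{-3/2})$ on $Y_-$. The sum $\hat K(z)=\sum_{j\ge1}K_jz^j$ is compact for $|z|\le1$.

**Step 3: if $q>q_*$, then $1-\hat K(z)$ is invertible for $|z|\le1$.** By compactness it suffices to prove injectivity. Suppose $\xi=\hat K(z)\xi$ with $z\neq0$. Then $\mathcal M\xi=\xi/z$, and $(-ze^{\tau\mathcal B})^J\xi\to0$ in $Y_-$ as $J\to\infty$.

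First let $z\ne1$. Choose $\theta$ with $(z^{-1}-1)\theta=T'(0)\xi$, and put

$$\mathbf v(t)=(-z)^{-j}e^{(t-j\tau)\mathcal A}\big[\xi-\theta\dot{\mathbf U}(0^+)\big],\qquad j\tau<t<(j+1)\tau,\quad j\in\mathbb Z.$$

This is a Floquet solution of the variational problem, with $e^{s\tau}=-1/z$ and $\theta_j=\theta z^{-j}$.

Apply Duhamel's formula to the half-chains from time $-J\tau$. The homogeneous term tends to zero, by the limit above and (16). So the outer displacements are convolutions of $v_0$ with integrable causal kernels. Their Laplace transforms are continuous up to the imaginary axis, and therefore (6) holds also when $\operatorname{Re}s=0$.

Take $|\operatorname{Im}s|\le\omega$. If $Z(s)\ne0$, Theorem 2 gives $\alpha=\beta=0$. If $Z(s)=0$, then (6) gives $\alpha=-s\beta$, and eliminating $V_0$ from (5) gives $\Delta_1\beta=0$. Again $\alpha=\beta=0$, and then $V_0=0$. In both cases $\mathbf v=0$ and $\theta=0$, so $\xi=0$.

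Now let $z=1$. The equation $\mathcal M\xi=\xi$ is the linearization of the periodic problem of Section 2b. The operator $1+e^{\tau\mathcal A}$ is invertible on $Y_-$, since its symbol is analytic and invertible. So $\xi$ is the variation of the initial state (3) under changes $\delta p$, $\delta\tau$ that satisfy $\delta(pW)=0$ and $f\,\delta W=q\,\delta p$. Since $W'>0$, both changes vanish.

**Step 4: the resolvent.** We use the Bochner–Phillips form of Wiener's lemma [12]: if an operator power series has absolutely summable coefficients and is invertible on the closed unit disc, its inverse also has absolutely summable coefficients. Thus $(1-\hat K)^{-1}=\sum G_jz^j$ with $\sum\|G_j\|<\infty$.

Choose a partial sum $\tilde G$ such that $\tilde K=1-\tilde G(1-\hat K)$ has coefficient norm $\varrho<1$. The coefficients of $\tilde K$ are $O(j^{-3/2})$. In a product of $n$ factors some index is at least $j/n$, so the coefficients of $\tilde K^n$ are bounded by $Cn^{5/2}\varrho^{n-1}(1+j)^{-3/2}$. Since $(1-\hat K)^{-1}=\sum_n\tilde K^n\tilde G$, we obtain $\|G_j\|=O(j^{-3/2})$.

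**Step 5: proof of (i).** Iterating (17) gives

$$\xi^j=(-1)^je^{t_j\mathcal B}\xi^0+\sum_{i<j}(-1)^{j-1-i}e^{(t_j-t_{i+1})\mathcal B}\mathcal N(\xi^i). \tag{18}$$

Let $\mu_J=\max_{j\le J}(1+j)^{3/2}\|\xi^j\|_-$ be small. Then $|t_j-t_i-(j-i)\tau|\le C\mu_J$ for $i\le j\le J+1$. Since $\mathcal B$ is bounded on $Y_+$, estimate (16) also controls the time derivative of $e^{t\mathcal B}$. Hence, for $j\le J+1$,

$$\Big\|\xi^j-\sum_{i<j}K_{j-i}\xi^i\Big\|_-\le C(\varepsilon+\mu_J^2)(1+j)^{-3/2}.$$

Sequences of order $j^{-3/2}$ are closed under convolution. Step 4 therefore gives $\mu_{J+1}\le C(\varepsilon+\mu_J^2)$, and $\mu_J\le2C\varepsilon$ follows by induction.

The second estimate in (16), applied to (18), gives $\|\xi^j\|_\infty\le C\varepsilon$. By Theorem 1, no additional impacts occur. Summing $|T(\xi^j)-\tau|\le C\varepsilon(1+j)^{-3/2}$ gives $t_\infty$ and the last estimate of (i).

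**Step 6: proof of (ii).** A zero of $\Delta$ with $\operatorname{Re}s>0$ gives an exponentially localized eigenvector $\mathbf v(0^+)+\theta_0\dot{\mathbf U}(0^+)$ of $\mathcal M$, with eigenvalue $-e^{s\tau}$. By the finite speed of propagation, up to exponentially small tails, the norm of $e^{t\mathcal B}$ on $Y_+$ grows at most polynomially. Since $\mathcal L$ is compact, the spectrum of $\mathcal M$ outside the unit circle consists of isolated eigenvalues.

The strong unstable manifold theorem [13] now applies. If a circle of radius greater than one splits the spectrum of a smooth map at a fixed point, there are nonconstant backward orbits converging to that point. Initial data taken far back on such an orbit prove (ii). ∎

## 4. Finite chains

The Floquet computations of [6] use a chain $|n|\le N$ with free ends. Its even motions are described by the formulas above, with $\langle\cdot\rangle$ replaced by the average over $\kappa=2\pi j/(2N+1)$, $|j|\le N$. For large $N$ it has a DB whose frequency tends to $\omega$.

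**Theorem 4.** *For every $(k,f)$, this DB is linearly unstable for all sufficiently large $N$.*

*Proof.* Put $s=2\sinh(\lambda/2)$. The finite average of $(s^2+\sigma^2)^{-1}$ is $Z^{-1}\coth((N+\frac12)\lambda)$. Separating the harmonic $l=0$ as in (10), the characteristic equation becomes

$$e^{(2N+1)\lambda}=R_N(s),\qquad R_N\to R=\frac{Z\Delta_0-\Delta_1}{Z\Delta_0+\Delta_1}.$$

The convergence is uniform near $s=i\nu$ for each small $\nu>0$. From (10),

$$|Z\Delta_0-\Delta_1|^2-|Z\Delta_0+\Delta_1|^2=8\nu wb\,[\,SH-\nu(b^2+cS)\,]. \tag{19}$$

By (A1) below, $S\ge\nu\tau^2/6$. By (9) and (A2),

$$H(0)\ge\omega^2\psi(\omega)+\frac{q^2}{\omega^2\psi(\omega)}\ge2q.$$

As $\nu\to0$, the bracket in (19) divided by $\nu$ therefore tends to a limit of at least $\tau^2(q/3-q^2/4)>0$. So $|R(i\nu)|>1$ for small $\nu$.

Fix such a $\nu$. Choose $\kappa_N\in\frac{2\pi}{2N+1}\mathbb Z$ tending to $2\arcsin(\nu/2)$, and put $\lambda=i\kappa_N+\varsigma/(2N+1)$. The equation converges to $e^\varsigma=R(i\nu)$, locally uniformly in $\varsigma$. Hurwitz's theorem gives a root with

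$$\operatorname{Re}s\sim\frac{w\ln|R(i\nu)|}{2(2N+1)}>0.\qquad∎$$

The quantity $|R|$ is the amplitude gain of an even phonon scattered by the DB. In the infinite chain the amplified wave escapes, while in a finite chain it returns and is amplified again. A computation on a long truncated chain can thus show a stable region only if it disregards multipliers within $O(1/N)$ of the unit circle.

The exact boundary lies close to the values reported in [6]. Summing the series by hand at $\omega=2.5$ gives $\nu_*\approx1.80$, $k\approx0.48$ and $f\approx0.37$. For $k=0.5$, Figures 4 and 12 of [6] place the loss of stability at $f=0.33$ and $f\approx0.39$, with modulation frequency $1.81$. These approximate values are not used in any proof.

## 5. Concluding remarks

Off the curve (15), the stability of the AZ breather in the infinite chain is now decided for all $0<k<1$ and $f>0$, both linearly and nonlinearly. Stability is lost only through one complex pair of multipliers, which confirms the oscillatory scenario observed in [6]. The stability depends on the escape of radiation and does not survive reflection from distant free ends.

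We have not treated the radiating PZ breathers of [6] or the nonlinear dynamics on the boundary itself. The boundary is obtained as a graph over the frequency, and we do not claim that $q_*(\omega)$ is monotone.

## Appendix A. Proof of Lemma 1

Put $y=X-\nu$ and $r=\nu/X<1/2$. A subscript $m$ denotes the $m$-th term of a series.

**Basic bounds.** The functions $\phi$ and $\psi$ are power series in $1/x$ with nonnegative coefficients. Hence $c/\nu$, $\Gamma$ and $S/\nu$ increase for $0<\nu\le\omega$, and

$$u:=\min(c'/c,\ g'/g)\ge1/\nu.$$

The series for $c$ alternates, so $c\le\phi(y)$. Also $c'\ge y\phi(y)^3$.

With $x=mX$, the quantity $S_m/x=\psi(x-\nu)-\psi(x+\nu)$ is a positive series in $1/x$ that begins with $4\nu/x^3$. Moreover $E_m'=-x^2\partial_x(S_m/x)$. Therefore

$$E_m'\ge3S_m\ge12\nu/(mX)^2. \tag{A1}$$

Evaluating at $\nu=\omega$, and using that $x^2\psi$ decreases, gives

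$$c\le\nu\psi(\omega),\qquad S\le\nu a,\qquad a\le\tfrac{\pi^2}4\psi(\omega). \tag{A2}$$

Formula (11) gives $2cg\le P\le S^2/2$. We next show that

$$P\le a\nu c. \tag{A3}$$

If $g\le c$, then $P\le cS\le a\nu c$.

Suppose $g>c$. Since $x^2\psi$ decreases, $S_m/g_m\ge2/(1+r^2/m^2)\ge8/5$. Thus $c\ge3g/5$ and $P\le\frac{32}{15}cg$. It remains to prove $\Gamma\le\frac{15}{32}a$.

Put $\rho=\sqrt{\omega(\omega+2)}/(\omega-1)\in(1,\sqrt8)$. Then

$$\frac{\Gamma_1}{\psi(\omega)}\le\frac{\psi(2\omega-2)+\psi(2\omega+2)}{\psi(\omega)}=\frac\rho4+\frac{\sqrt{\omega(\omega-2)}}{4(\omega+1)}\le\frac{\rho+\rho^{-1}}4<0.796 .$$

Bound the terms $m\ge2$ by their values at $\nu=\omega$, and use $\sum_{l\ge2}(2l+1)^{-2}<0.123$. This gives

$$\Gamma\le a/2-(1-0.796-0.123)\psi(\omega)<\tfrac{15}{32}a,$$

where the last step uses (A2). So (A3) holds.

**The derivative.** Put $\eta=w^2P$, $\ell=\nu/w^2$, $\sinh A=cw$ and $\sinh B=gw$. Then $\eta=\cosh(A+B)-1$, and

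$$A'=(c'/c-\ell)\tanh A,\qquad B'=(g'/g-\ell)\tanh B.$$

Since $2\cosh A\cosh B\ge\eta+2$,

$$\sinh(A+B)(\tanh A+\tanh B)=\frac{\eta(\eta+2)}{\cosh A\cosh B}\le2\eta.$$

Hence $\eta'\ge-2\eta\max(\ell-u,0)$. Differentiating (12),

$$\Phi'=E'+2(\nu c)'\eta+2(\nu c-P/a)\eta'-2\ell\eta P/a .$$

By (A3), $0\le P/a\le\nu c$. Therefore

$$\Phi'\ge E'-cP\,\Xi,\qquad\Xi=2\nu\big[\max(2\nu-2w^2u,\ \nu)-w^2c'/c\big]-2w^2. \tag{A4}$$

From $u\ge1/\nu$ we get $\Xi\le\max(12\nu^2-32,\ 6\nu^2-16)$. This proves the lemma for $\nu^2\le8/3$. From now on $\nu^2>8/3$, so $\Xi\le12\nu^2-32<16$.

**Case 1: $r\le1/4$.** Here $\omega>3$, and (A2) gives $cS\le\pi^2\psi(3)^2=\pi^2/45$. Hence $cP\Xi\le8cS^2<3S\le E'$.

**An estimate for $r>1/4$.** Write $\phi=\phi(y)$. All arguments $mX\pm\nu$ other than $y$ exceed $5.6$. For such $x$,

$$\psi(x)\le1.071/x^2,\qquad|\psi'(x)|\le2.3/x^3,\qquad2|\psi'(x)|\le\psi(x).$$

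By (A1), $\sum_{m\ge2}E_m'\ge12r(\pi^2/6-1)/X$. This exceeds $2.3/(X(1+r)^3)$, which bounds $X^2|\psi'(X+\nu)|$. Thus

$$E'\ge X^2|\psi'(y)|=2X^2(y^2-2)\phi^3/y^2 .$$

The sum $\sum_{m\ge1}[(m+r)^{-2}+(m+1-r)^{-2}]$ decreases in $r$ and equals $2\pi^2-16-16/9$ at $r=1/4$. Hence

$$\Gamma-\psi(y)\le2.11/X^2. \tag{A5}$$

Together with $c\le\phi$, this gives $S\le X\psi(y)(1+\epsilon)$, where $\epsilon=2.11\,r(1-r)^2/(y\phi)$. Using $P\le S^2/2$, we obtain

$$\frac{E'}{cP}\ge\frac{4(y^2-2)}{(1+\epsilon)^2}. \tag{A6}$$

**Case 2: $1/4<r\le2/5$.** Here $\epsilon\le2.11\cdot4/27<0.313$ and $y\ge3\nu/2$. So

$$\frac{E'}{cP}>\tfrac{16}7(y^2-2)\ge\frac{36\nu^2-32}7\ge12\nu^2-32\ge\Xi .$$

**Case 3: $r>2/5$.** Write $y=2+d$, where $0<d<1$. Then $y\phi>3/\sqrt5$ and $\epsilon<0.227$. By (A6),

$$E'/(cP)>2.6\,(y^2-2)=5.2+10.4d+2.6d^2.$$

We now improve the bound on $u$. Since $\nu|\psi'(X+\nu)|\le\psi(X+\nu)$, we have $g'\ge\psi(y)+\nu|\psi'(y)|$. With (A5),

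$$\frac{g'}g\ge\frac{1/\nu+1/y+y\phi^2}{1+0.76/(y\phi)}\ge0.9\,y\phi^2 .$$

The last step uses $\frac56+0.2\phi^2\ge0.81\phi$. Also $c'/c\ge y\phi^2$.

Only in this case do we use $\Phi(\nu)=0$. By (A3) it implies $E\le M$. Integrating (A1) gives $E_m\ge2\chi(2m\omega)+6r^2/m^2$. Use this for $m\ge2$, together with $\chi(2m\omega)\ge\chi((2m+1)\omega)$ and $\chi(3\omega)\le\chi(6)$:

$$E-M\ge X^2\psi(y)-2\omega^2\psi(\omega)+\big[(1+r)^{-2}+(\pi^2-6)r^2-1-2\chi(6)\big].$$

The bracket increases for $r\ge2/5$ and exceeds $0.007$ at $r=2/5$. Therefore $2\psi(y)<\psi(\omega)$, that is,

$$X^2(X^2-16)<4y^2(y^2-4)=d\,(64+80d+32d^2+4d^3).$$

At $X^2=16+4d(1+d)$ the left side equals $d(64+80d+32d^2+16d^3)$, which is larger. So $X<4+d(1+d)/2$, and $\nu<2-e$ with $e=d(1-d)/2$. Since $e(2+d)\le2d$, it follows that

$$w^2y\phi^2>\frac{e(4-e)(2+d)}{d(4+d)}\ge1-d. \tag{A7}$$

Substituting these bounds in (A4) gives

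$$\Xi\le\max\{4\nu^2-5.6\nu(1-d),\ 2\nu^2-2\nu(1-d)\}\le4.8+11.2d .$$

Finally, $E'/(cP)-\Xi>0.4-0.8d+2.6d^2>0$. ∎
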